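\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[The categorified double Dyck path algebra]{Parabolic Flag Hilbert Schemes and the Categorified Double Dyck Path Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Carlsson, Gorsky and Mellit made the double Dyck path algebra act on the localized equivariant $K$-theory of the parabolic flag Hilbert schemes of the plane. We lift this action to derived categories, keeping both parameters and allowing any smooth quasi-projective surface with a smooth curve. The defining relations become isomorphisms and exact triangles of functors, and the monomials of the polynomial representation become the components of a semiorthogonal decomposition.
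\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\Lambda$ be the ring of symmetric functions over $\mb{Q}(q,t)$. The proof of the shuffle conjecture by Carlsson--Mellit \cite{CM} rests on an algebra of operators on $\bigoplus_{k\geq0}\Lambda[y_1,\dots,y_k]$, which is called the polynomial representation. Carlsson--Gorsky--Mellit \cite{CGM} found a geometric model for it, in the form of an action
\begin{equation}\label{eq:cgm}
\mb{B}_{q,t}\curvearrowright\bigoplus_{n\geq k\geq 0}K_{\mb{G}_m^2}(P_{n,k})_{\mathrm{loc}}
\end{equation}
of the double Dyck path algebra. Here $P_{n,k}$ is the parabolic flag Hilbert scheme of $\mb{A}^2$. The part $k=0$ recovers the action of the positive half of the elliptic Hall algebra on Hilbert schemes of points; see \cite{GGS}.

The relations in \eqref{eq:cgm} are verified in \cite{CGM} in the basis of torus fixed points. This leaves open whether they hold between functors, and whether they make sense on a surface without a torus action. As far as we know, the only previous categorification is that of Gonz\'alez--Hogancamp \cite{GH}, for the specialization $qt=1$. We answer both questions affirmatively. Our categorification is a weak one: every defining relation is lifted, but we do not study higher coherences among the lifts.

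\subsection{The main results}\label{sec:results}
Let $S$ be a smooth quasi-projective surface over $\mb{C}$, and let $C\subset S$ be a smooth closed curve with ideal sheaf $J$. The parabolic flag Hilbert scheme is
\begin{equation}\label{eq:P}
P_{n,k}=\{I_0\subset I_1\subset\dots\subset I_k\mid I_i\in S^{[n-i]},\ JI_k\subset I_0\}.
\end{equation}
Put $P_k=\bigsqcup_nP_{n,k}$ and $\D(P_k)=\bigoplus_n\D^b_{\mathrm{coh}}(P_{n,k})$. The quotient $I_i/I_{i-1}$ defines a line bundle $\mc{L}_i$ on $P_k$ and a support morphism $x_i:P_k\to C$. We write $z_i$, $t_i$ and $q_{i,j}$ for the line bundles
$$\mc{L}_i,\qquad x_i^*(J|_C),\qquad (x_i,x_j)^*\mc{O}_{C\times C}(-\Delta),$$
and also for the functors of tensoring with them.

Let $f:P_{k+1}\to P_k$ forget the smallest ideal, and let $g:P_k\to P_{k-1}$ forget the largest one. With all functors derived, we set $D_+=f^*$ and $D_-=g_*$. Two further correspondences, defined in Section \ref{sec:basic}, give endofunctors $T_1,\dots,T_{k-1}$ and $\Phi$ of $\D(P_k)$.

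\begin{theorem}[The full list of relations is in Theorem \ref{thm:main}]\label{thm:A}
The $T_i$ are autoequivalences satisfying the braid relations. On $\D(P_k)$ with $k\geq1$, there are exact triangles
$$D_-q_{1,k+1}D_+\to D_+D_-\to\Phi,\qquad t_1z_1^{-1}\Phi z_k\to D_+D_-\to D_-D_+$$
and an isomorphism $T_1\Phi D_+\cong D_+\Phi$. If $k\geq2$, then also
$$D_-\Phi T_{k-1}\cong\Phi D_-,\qquad T_1\Phi^2\cong\Phi^2T_{k-1}.$$
When $S=\mb{A}^2$ and $C$ is a coordinate axis, these functors induce an action of $\mb{B}_{q,t}$ on equivariant $K$-theory.
\end{theorem}

The variables of the polynomial representation are lifted by
\begin{equation}\label{eq:Y}
Y_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\Phi\,T_{k-1}\cdots T_i,\qquad 1\leq i\leq k.
\end{equation}
Let $\rho:P_{n,k}\to S^{[n-k]}\times C^k$ send a flag to $(I_k,x_1,\dots,x_k)$.

\begin{theorem}\label{thm:B}
The functors $Y_1,\dots,Y_k$ are fully faithful and commute up to isomorphism. For $a\in\mb{Z}_{\geq0}^k$ with $|a|=\sum a_i\leq n-k$, the functor
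$$Y_1^{a_1}\cdots Y_k^{a_k}\rho^*:\D(S^{[n-k-|a|]}\times C^k)\to\D(P_{n,k})$$
is fully faithful. The images, ordered lexicographically by $(a_k,\dots,a_1)$, form a semiorthogonal decomposition of $\D(P_{n,k})$.
\end{theorem}

\subsection{Strategy of the proof}
A word in $D_\pm,T_i,\Phi$ determines a fiber product of correspondences. We show that this fiber product is locally smooth over a stack of commuting triangular matrices, whose size does not depend on $n$. For $D_+D_-$ the stack has two components. One gives $D_-D_+$, and the other lies over the diagonal of $C\times C$ and gives $\Phi$. This produces the two triangles. For the words in the remaining relations the stack has at worst conifold singularities, and the two sides of each relation have a common resolution.

\subsection{Related work}
\subsubsection{Hecke correspondences on surfaces}
Negu\c{t} \cite{N} and Zhao \cite{Z1,Z2} lifted relations of the quantum toroidal algebra to derived categories of moduli spaces of sheaves. The technique of comparing composite Hecke correspondences through a common birational model comes from those papers. Our correspondence for $\Phi$ at $k=1$ is the restriction to $C$ of Negu\c{t}'s scheme of two-step flags supported at one point. Nested Hilbert schemes were related to parabolic commuting varieties by Bulois--Evain \cite{BE}.

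\subsubsection{Braid group actions}
The functors $T_i$ are locally pulled back from those on the Grothendieck--Springer resolution, for which see Khovanov--Thomas \cite{KT} and Bezrukavnikov--Riche \cite{BR}. The relations involving only $T_i$ and $z_i$ are therefore essentially known, and we include short proofs for completeness. The relations involving $\Phi$ are those underlying Mellit's use of braids on the punctured torus \cite{M}.

\subsubsection{The projectivization formula}
Theorem \ref{thm:B} combines our relations with the projectivization formula of Jiang--Leung \cite{JL,J}. That formula was applied to $S^{[n,n+1]}$ in \cite{JL} and by Belmans--Krug \cite{BK}.

\subsection{Organization of the paper}
Section \ref{sec:background} presents the algebra and the general facts we need about correspondences. Section \ref{sec:flag} gives the local equations of all flag schemes that occur. Both theorems are proved in Section \ref{sec:main}.

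\section{Notation and background}\label{sec:background}
We work over $\mb{C}$, and $\D(M)$ is the bounded derived category of coherent sheaves on $M$. Isomorphisms and triangles of functors always come from isomorphisms and triangles of Fourier--Mukai kernels. In a decomposition $\langle\mc{A},\mc{B}\rangle$ we have $\Hom(\mc{B},\mc{A})=0$.

\subsection{The double Dyck path algebra}
The algebra $\mb{B}_{q,t}$ of \cite{CGM} is a quotient of the path algebra of a quiver with vertices $k\geq0$. The arrows starting at $k$ are $d_+:k\to k+1$, $d_-:k\to k-1$ if $k\geq1$, and loops $T_1,\dots,T_{k-1},z_1,\dots,z_k$. Put $\varphi=(d_+d_--d_-d_+)/(q-1)$ for $k\geq1$. In the following relations, $k$ is the source vertex:
\begin{gather}
(T_i-1)(T_i+q)=0,\qquad T_iz_iT_i=qz_{i+1},\label{r1}\\
\begin{gathered}
z_iz_j=z_jz_i,\qquad T_iz_j=z_jT_i\ \ (j\neq i,i+1),\\
d_+z_i=z_{i+1}d_+,\qquad d_-z_i=z_id_-\ \ (i<k),
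\end{gathered}\label{r2}\\
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\ \ (|i-j|>1),\label{r3}\\
\begin{gathered}
d_+T_i=T_{i+1}d_+,\qquad d_-T_i=T_id_-\ \ (i\leq k-2),\\
T_1d_+^2=d_+^2,\qquad d_-^2T_{k-1}=d_-^2,
\end{gathered}\label{r4}\\
T_1\varphi d_+=qd_+\varphi\ \ (k\geq1),\qquad d_-\varphi T_{k-1}=q\varphi d_-\ \ (k\geq2),\label{r5}\\
z_1(qd_+d_--d_-d_+)=qt(d_+d_--d_-d_+)z_k\ \ (k\geq1).\label{r6}
\end{gather}

\subsection{Correspondences}
A correspondence between smooth quasi-projective schemes $M$ and $M'$ is a diagram $M\xleftarrow{\sigma}W\xrightarrow{\tau}M'$ with $\tau$ projective. It defines a functor $[W]=\tau_*\sigma^*:\D(M)\to\D(M')$.

\begin{lemma}\label{lem:compose}
For $1\leq j\leq p$, let $W_j$ be a correspondence from $M_{j-1}$ to $M_j$, where all these schemes are smooth and equidimensional. If their fiber product $W$ has pure dimension $\sum_j\dim W_j-\sum_{0<j<p}\dim M_j$, then $[W_p]\cdots[W_1]\cong[W]$.
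\end{lemma}
\begin{proof}
By base change, the composite is given by the derived fiber product. This is the derived preimage of a diagonal, so it is locally cut out of the smooth scheme $\prod W_j$ by $\sum_{0<j<p}\dim M_j$ equations. The hypothesis makes these equations a regular sequence, so the derived fiber product is $W$.
\end{proof}

We write $W\sim W'$ if two correspondences from $M$ to $M'$ have rational singularities and contain dense open subschemes that are isomorphic over $M\times M'$.

\begin{lemma}\label{lem:birational}
If $W\sim W'$, then $[W]\cong[W']$.
\end{lemma}
\begin{proof}
Let $W''$ be a resolution of the closure of the common open subscheme in $W\times_{M\times M'}W'$. The map $\pi:W''\to W$ is proper and birational, so $\pi_*\mc{O}_{W''}=\mc{O}_W$ in the derived sense. The projection formula gives $[W'']\cong[W]$. The same applies to $W'$.
\end{proof}

We say that a scheme or stack has \emph{conifold singularities} if, locally in the smooth topology, it is smooth over $\{u_1u_2=u_3u_4\}\subset\mb{A}^4$. Such singularities are rational.

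\subsection{The projectivization formula}
For a coherent sheaf $G$, the scheme $\mb{P}(G)$ parametrizes its invertible quotients.

\begin{theorem}[Jiang--Leung \cite{JL}; see also \cite{J}]\label{thm:JL}
Let $M$ be smooth, and let $G$ be a sheaf of rank $r\in\{0,1\}$ on $M$ with a two-term locally free resolution. Put $\pi:P=\mb{P}(G)\to M$ and $P'=\mb{P}(\sExt^1(G,\mc{O}_M))$. Assume that $P$, $P'$ and $P'\times_MP$ are smooth, possibly empty, of pure dimensions
$$\dim M+r-1,\qquad\dim M-r-1,\qquad\dim M-1.$$
Let $\Psi=[P'\times_MP]:\D(P')\to\D(P)$. If $r=0$, then $\Psi$ is an equivalence. If $r=1$, then $\pi^*$ and $\Psi$ are fully faithful and
$$\D(P)=\langle\Psi\D(P'),\pi^*\D(M)\otimes\mc{O}(1)\rangle=\langle\pi^*\D(M),\Psi\D(P')\rangle.$$
\end{theorem}
The two decompositions are equivalent by Grothendieck duality, because $\omega_\pi=\pi^*\det G\otimes\mc{O}(-1)$. We apply the theorem in the following situation.

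\begin{lemma}\label{lem:curve}
Let $M=M_0\times C$ with $M_0$ smooth and quasi-projective, and let $G$ be a coherent sheaf on $M$ that is flat over $M_0$. Then $G$ has a two-term locally free resolution. The scheme $\mb{P}(G)$ parametrizes length one quotients of the sheaves $G|_{\{m\}\times C}$, and $\mb{P}(\sExt^1(G,\mc{O}_M))$ parametrizes their length one subsheaves. In both cases the map to $C$ is the support.
\end{lemma}
\begin{proof}
The kernel $V_1$ of a surjection from a vector bundle $V_0$ onto $G$ is flat over $M_0$ with locally free fibers, hence locally free. The assertion about quotients is the definition of $\mb{P}(G)$. For a scheme $Z\to M$, let $\Gamma\subset Z\times C$ be the graph of $Z\to C$. It is a Cartier divisor, and the resolution remains exact on $Z\times C$. Thus
$$\mc{H}om(\mc{O}_\Gamma,G_Z)=\ker(V_1|_\Gamma\to V_0|_\Gamma)\otimes\mc{O}(\Gamma).$$
So families of length one subsheaves supported on $\Gamma$ correspond to line subbundles of $V_1|_\Gamma$ that map to zero in $V_0|_\Gamma$. These are dual to invertible quotients of the pullback of $\mathrm{coker}(V_0^\vee\to V_1^\vee)=\sExt^1(G,\mc{O}_M)$.
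\end{proof}

\section{Nested, parabolic, and composite flag schemes}\label{sec:flag}

\subsection{Nested Hilbert schemes and local models}
Let $\mc{C}oh_m(S)$ be the classical stack of sheaves of length $m$ on $S$. Let $S^{[n,n-m]}$ parametrize pairs of ideals $I\subset I'$ of colengths $n$ and $n-m$.

\begin{lemma}\label{lem:smooth}
The morphism $S^{[n,n-m]}\to\mc{C}oh_m(S)$ sending $(I\subset I')$ to $K=I'/I$ is smooth of relative dimension $2n-m$.
\end{lemma}
\begin{proof}
We may replace $S$ by an affine open set containing the support of $\mc{O}/I$. Let $p:I'\to K$ be the quotient map. We claim that both maps
\begin{equation}\label{eq:surj}
\Hom(I',\mc{O}/I')\xrightarrow{\ \partial\ }\Ext^1(I',I')\xrightarrow{\ p_*\ }\Ext^1(I',K)
\end{equation}
are surjective. Since $I'$ has projective dimension at most one, the functor $\Ext^1(I',-)$ equals $\Ext^1(I',\mc{O})\otimes-$. So $p_*$ is surjective. The module $\Ext^1(I',\mc{O})=\Ext^2(\mc{O}/I',\mc{O})$ is annihilated by $I'$. Hence $\Ext^1(I',I')\to\Ext^1(I',\mc{O})$ is zero, and $\partial$ is surjective.

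Let $\widetilde A\to A$ be a surjection of local Artin $\mb{C}$-algebras with one-dimensional kernel. Suppose we are given a deformation $p_A:I'_A\to K_A$ and a flat lift of $K_A$ to $\widetilde A$. The Hilbert scheme $S^{[n-m]}$ is smooth \cite{F}, so the ideal $I'_A$ lifts. The obstruction to lifting $p_A$ lies in $\Ext^1(I',K)$. Changing the lift of $I'_A$ by $v\in\Hom(I',\mc{O}/I')$ changes the obstruction by $\pm p_*\partial v$. By \eqref{eq:surj}, some choice makes it vanish. The lifted map is surjective by Nakayama's lemma, and its kernel is the required lift of $I_A$. This proves smoothness.

The tangent space to the fiber has dimension
$$\dim\Hom(I',\mc{O}/I')+\dim\Hom(I',K)-\dim\Ext^1(I',K)=2(n-m)+m.\qedhere$$
\end{proof}

A \emph{flag scheme} of type $(n,m)$ is a scheme $W$ parametrizing finitely many ideals of prescribed colengths. Among them there is a smallest ideal $I$ of colength $n$ and a largest ideal $I'$ of colength $n-m$. They are subject to closed conditions of three kinds:
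\begin{itemize}
\item one ideal is contained in another;
\item a quotient of two of the ideals is annihilated by $J$;
\item two such quotients of length one have the same support morphism.
\end{itemize}
We require the conditions to force $K=I'/I$ to be supported on $C$.

All these conditions concern subsheaves of $K$. The \emph{model} of $W$ is the stack of $m$-dimensional vector spaces with two commuting endomorphisms $X,Y$ and a collection of invariant subspaces satisfying the same conditions. Here $Y$ takes the place of $J$, and joint eigenvalues take the place of supports. We call $W$ \emph{balanced} if its model has pure dimension zero.

\begin{lemma}\label{lem:model}
Every point of a flag scheme $W$ of type $(n,m)$ has a neighborhood with a smooth morphism of relative dimension $2n-m$ to the model. Further conditions of the above kinds are pulled back from the model. In particular, if $W$ is balanced, then it has pure dimension $2n-m$.
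\end{lemma}
\begin{proof}
Let $\Sigma$ be the support of $K$ at the given point. On an affine neighborhood $U$ of $\Sigma$, choose a generator $y$ of $J$ and a function $x$ that separates the points of $\Sigma$, such that $(x,y):U\to\mb{A}^2$ is \'etale. Multiplication by $x$ and $y$ on $H^0(K)$ defines the morphism to the model. The map $(x,y)$ identifies the formal neighborhood of $\Sigma$ with that of its image. It therefore identifies the infinitesimal deformations of $K$ and its subsheaves with those of the corresponding linear algebra data, and it matches the three kinds of conditions. Now apply Lemma \ref{lem:smooth}.
\end{proof}

If the data include a complete flag $K_1\subset\dots\subset K_m=K$, we fix a basis with $K_i=\langle e_1,\dots,e_i\rangle$. Then $X$ and $Y$ are upper triangular, and the model is the quotient of a scheme by the Borel subgroup. We write $x_i=X_{ii}$. To check that $W$ is balanced, we compare the dimension of this scheme with that of the space of all upper triangular $X$.

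\subsection{The basic correspondences}\label{sec:basic}
The model of $P_{n,k}$ is given by $Y=0$, with $X$ arbitrary. Hence $P_{n,k}$ is smooth and balanced, of dimension $2n-k$. For the plane this is proved in \cite{CGM}. We regard $D_+$ and $D_-$ as the functors of the correspondences
$$P_k\xleftarrow{f}P_{k+1}\xrightarrow{\id}P_{k+1},\qquad P_k\xleftarrow{\id}P_k\xrightarrow{g}P_{k-1}.$$
For $1\leq i<k$ and for $k\geq1$ respectively, define
\begin{align*}
Z_i&=\{(I_\bullet,I'_\bullet)\in P_k\times P_k\mid I_j=I_j'\text{ for }j\neq i,\ x_i'=x_{i+1}\},\\
B_k&=\{I_0\subset\dots\subset I_{k+1}\mid JI_k\subset I_0,\ JI_{k+1}\subset I_1\},\\
Q_k&=\{I_\bullet\in B_k\mid x_1=x_{k+1}\},
\end{align*}
where consecutive quotients have length one. On $Z_i$, the maps $\sigma$ and $\tau$ are the two projections. On $B_k$ and $Q_k$, the map $\sigma$ forgets $I_0$ and the map $\tau$ forgets $I_{k+1}$. In every case the target flag contains the smallest ideal, so $\tau$ is projective. We set
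$$T_i=[Z_i],\qquad\Phi=[Q_k].$$
Thus $T_i$ preserves $n$, and $\Phi$ increases it by one.

\begin{proposition}\label{prop:Z}
The scheme $Z_i$ is smooth, balanced, and invariant under exchanging the two flags. Both projections are blow-ups along smooth centers of codimension two, with the same exceptional divisor $E$. The locus $N=\{I_i=I_i'\}$ is a Cartier divisor, which both projections identify with $\{x_i=x_{i+1}\}\subset P_k$. Moreover,
\begin{equation}\label{eq:N}
\sigma^*\mc{L}_i\otimes\tau^*\mc{L}_{i+1}^{-1}\cong\mc{O}(-N)\cong\tau^*q_{i,i+1}\otimes\mc{O}(E).
\end{equation}
\end{proposition}
\begin{proof}
Put $s=x_i-x_{i+1}$ and $\alpha=X_{i,i+1}$. The second flag is given by a line $[l_1:l_2]$ in $K_{i+1}/K_{i-1}$ on which $X$ acts by $x_{i+1}$. This is the single equation $sl_1+\alpha l_2=0$. On a chart of $\mb{P}^1$, its solutions are
\begin{equation}\label{eq:param}
(s,\alpha)=\lambda(-l_2,l_1),
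\end{equation}
with $\lambda$ a free coordinate. So $Z_i$ is smooth and balanced, and $\sigma$ is the blow-up of $\{s=\alpha=0\}$, with $E=\{\lambda=0\}$. Comparing traces gives $x'_{i+1}=x_i$, which proves the symmetry. The divisor $E$ is the locus where $X$ is scalar on $K_{i+1}/K_{i-1}$, so it is the same for both projections.

We have $N=\{l_2=0\}$, and this is the zero scheme of the natural map $I_i/I_{i-1}\to I_{i+1}/I_i'$. Finally, $s=-\lambda l_2$ shows that the pullback of the diagonal of $C\times C$ is $E+N$. These two facts give \eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:B}
The schemes $B_k$ and $Q_k$ are balanced, and $Q_k$ is smooth. The closed subschemes $P_{k+1}$ and $Q_k$ of $B_k$ give exact sequences
\begin{gather}
0\to q_{1,k+1}\otimes\mc{O}_{P_{k+1}}\to\mc{O}_{B_k}\to\mc{O}_{Q_k}\to0,\label{eq:ses1}\\
0\to t_1\otimes\mc{L}_1^{-1}\otimes\mc{L}_{k+1}\otimes\mc{O}_{Q_k}\to\mc{O}_{B_k}\to\mc{O}_{P_{k+1}}\to0.\label{eq:ses2}
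\end{gather}
\end{proposition}
\begin{proof}
In the model of $B_k$, the only entry of $Y$ that may be nonzero is $y=Y_{1,k+1}$. The equation $XY=YX$ becomes
$$(x_1-x_{k+1})\,y=0.$$
The component $y=0$ is the model of $P_{k+1}$, and the component $x_1=x_{k+1}$ is that of $Q_k$. Both are smooth of dimension zero. Each of the two factors generates the annihilator of the other, and this remains true after smooth pullback.

The ideal of $Q_k$ is the image of $q_{1,k+1}\to\mc{O}$, which gives \eqref{eq:ses1}. Multiplication $J\otimes(I_{k+1}/I_k)\to I_1/I_0$ defines a map $t_{k+1}\otimes\mc{L}_{k+1}\to\mc{L}_1$, given locally by $y$. Since $t_{k+1}=t_1$ on $Q_k$, we obtain \eqref{eq:ses2}.
\end{proof}

\subsection{Composite correspondences}
For a composable word $w$ in $D_\pm,T_i,\Phi$, let $W(w)$ be the fiber product of the correspondences of its letters. It is a flag scheme. Its largest ideal belongs to the source flag, and its smallest ideal belongs to the target flag. For example, on $P_k$ we have
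\begin{equation}\label{eq:examples}
W(D_+D_-)=B_k,\qquad W(D_-D_+)=P_{k+1}.
\end{equation}

\begin{lemma}\label{lem:word}
If $W(w)$ is balanced, then $w\cong[W(w)]$.
\end{lemma}
\begin{proof}
Let the letters have types $(n_j,m_j)$, in the order in which they are applied, and let the $j$-th letter have target $P_{n_j,k_j}$. Then $W(w)$ has type $(n,m)$ with $n=n_p$ and $m=\sum_jm_j-\sum_{j<p}k_j$. Each letter is smooth and balanced, and
$$\sum_j(2n_j-m_j)-\sum_{j<p}(2n_j-k_j)=2n-m.$$
So Lemma \ref{lem:compose} applies.
\end{proof}

The next proposition contains the geometry behind the isomorphisms.

\begin{proposition}\label{prop:pairs}
For each of the following pairs of words $(w,w')$ with source $P_k$, the schemes $W(w)$ and $W(w')$ are balanced, and $W(w)\sim W(w')$:
\begin{enumerate}
\item[(a)] $(T_iT_j,T_jT_i)$ for $|i-j|>1$; $(D_+T_i,T_{i+1}D_+)$; and, for $i\leq k-2$, $(D_-T_i,T_iD_-)$ and $(\Phi T_i,T_{i+1}\Phi)$;
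\item[(b)] $(T_1D_+^2,D_+^2)$, and $(D_-^2T_{k-1},D_-^2)$ for $k\geq2$;
\item[(c)] $(T_iT_{i+1}T_i,T_{i+1}T_iT_{i+1})$;
\item[(d)] $(T_1\Phi D_+,D_+\Phi)$ for $k\geq1$, and $(D_-\Phi T_{k-1},\Phi D_-)$ for $k\geq2$;
\item[(e)] $(T_1\Phi^2,\Phi^2T_{k-1})$ for $k\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:model}, dimensions, singularities and density can be checked on models. We also use a duality of models. Replace $K$ by its dual, $X$ and $Y$ by their transposes, and subspaces by their annihilators. This reverses a word, exchanges $D_+$ and $D_-$, fixes $\Phi$, and replaces a letter $T_i$ acting on $P_j$ by $T_{j-i}$.

\smallskip
(a) In each case the two words define the same flag scheme. For $(D_+T_i,T_{i+1}D_+)$ it is $Z_{i+1}\subset P_{k+1}\times P_{k+1}$, and for $(D_-T_i,T_iD_-)$ it is $Z_i$. For $(T_iT_j,T_jT_i)$, the model is obtained by making the substitution \eqref{eq:param} in two disjoint diagonal blocks of $X$. For $(\Phi T_i,T_{i+1}\Phi)$, the ideal that changes is $I_{i+1}$, where $2\leq i+1\leq k-1$. It does not occur in the conditions $JI_k\subset I_0$, $JI_{k+1}\subset I_1$ and $x_1=x_{k+1}$. The model is obtained from that of $Q_k$ by the substitution \eqref{eq:param} in the block $(i+1,i+2)$. All these schemes are smooth and balanced.

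\smallskip
(b) We have $W(D_+^2)=P_{k+2}$ and $W(T_1D_+^2)=Z_1\subset P_{k+2}\times P_{k+2}$. The source flag does not involve $I_1$, so the blow-up $\tau:Z_1\to P_{k+2}$ is a map of correspondences. For the second pair, use $\sigma:Z_{k-1}\to P_k$.

\smallskip
(c) A point of $W(T_iT_{i+1}T_i)$ includes four flags $F^0,\dots,F^3$ in the three-dimensional space $K_{i+2}/K_{i-1}$. Choose a basis $e_1,e_2,e_3$ of this space adapted to $F^1$, in which $X$ has the matrix
$$\begin{pmatrix}\xi_1&\alpha&\gamma\\0&\xi_2&\beta\\0&0&\xi_3\end{pmatrix}.$$
Put $s=\xi_1-\xi_2$. The line of $F^0$ is $[l_1:l_2]$, subject to \eqref{eq:param}. After changing $e_3$ if necessary, we may work in the chart where the plane of $F^2$ is $\langle e_1,e_2+ve_3\rangle$. The condition on $F^2$ is then $\xi_3=\xi_2+v\beta$. The line of $F^3$ is spanned by $h_1e_1+h_2(e_2+ve_3)$ and has eigenvalue $\xi_3$. This says $(s-v\beta)h_1+(\alpha+v\gamma)h_2=0$, or
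\begin{equation}\label{eq:braid}
\lambda(l_1h_2-l_2h_1)+v(\gamma h_2-\beta h_1)=0.
\end{equation}
We have added three parameters and three equations, so the scheme is balanced. Where $l_1h_2\neq l_2h_1$, we can solve for $\lambda$. Near the other points, the four factors in \eqref{eq:braid} are part of a system of local coordinates. So the singularities are conifold singularities.

The hypersurface \eqref{eq:braid} is normal, and it is connected because $X$ can be scaled to zero. Hence it is irreducible, and the locus where $\xi_1,\xi_2,\xi_3$ are distinct is dense. By duality, the same conclusions hold for $T_{i+1}T_iT_{i+1}$. Where the three support points are distinct, $I_{i+2}/I_{i-1}$ is canonically a direct sum of three sheaves of length one. There both correspondences are the graph of the map reversing the order of these summands.

\smallskip
(d) For the first pair, write the source flag as $I_2\subset\dots\subset I_{k+2}$ and the target flag as $I_0\subset\dots\subset I_{k+1}$. Then $Y$ vanishes on $K_{k+1}$, and $Ye_{k+2}=y_1e_1+y_2e_2$. Put $s=x_1-x_2$ and $\alpha=X_{12}$. The word $D_+\Phi$ imposes $x_2=x_{k+2}$, and then $XY=YX$ reduces to
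\begin{equation}\label{eq:conifold}
sy_1+\alpha y_2=0.
\end{equation}
There are two new variables and two equations. Thus $W(D_+\Phi)$ is balanced and has conifold singularities.

The word $T_1\Phi D_+$ involves one more ideal $I_0\subset I_1'\subset I_2$. Its three letters impose, in the order in which they are applied,
$$JI_{k+2}\subset I_1',\qquad x_1'=x_{k+2},\qquad x_1'=x_2.$$
If $I_1'/I_0$ is the line $[l_1:l_2]$, the model is therefore given by
$$x_2=x_{k+2},\qquad(s,\alpha)=\lambda(-l_2,l_1),\qquad(y_1,y_2)=\mu(l_1,l_2),$$
and $X,Y$ commute automatically. This is a small resolution of \eqref{eq:conifold}. So forgetting $I_1'$ is a birational map of correspondences. The second pair follows by duality.

\smallskip
(e) Write the source flag as $I_2\subset\dots\subset I_{k+2}$ and the target flag as $I_0\subset\dots\subset I_k$. Both words impose
\begin{equation}\label{eq:common}
JI_k\subset I_0,\qquad JI_{k+2}\subset I_2,\qquad x_1=x_{k+2},\qquad x_2=x_{k+1}.
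\end{equation}
Thus $Y$ is a map $K/K_k\to K_2$. Put $s=x_1-x_2$, $\alpha=X_{12}$ and $\beta=X_{k+1,k+2}$. After subtracting the scalar $x_2$ from $X$, the commutation relation reads
$$\begin{pmatrix}s&\alpha\\0&0\end{pmatrix}\begin{pmatrix}y_1&y_3\\y_2&y_4\end{pmatrix}=\begin{pmatrix}y_1&y_3\\y_2&y_4\end{pmatrix}\begin{pmatrix}0&\beta\\0&s\end{pmatrix}.$$
It amounts to the three equations
\begin{equation}\label{eq:minors}
sy_1+\alpha y_2=0,\qquad\alpha y_4=\beta y_1,\qquad\beta y_2+sy_4=0.
\end{equation}

The word $T_1\Phi^2$ involves one more ideal $I_0\subset I_1'\subset I_2$, with $x_1'=x_2$ and $JI_{k+1}\subset I_1'$. As in (d), this means $(s,\alpha)=\lambda(-l_2,l_1)$ and $(y_1,y_2)=\mu(l_1,l_2)$. The first equation of \eqref{eq:minors} then holds, and the other two become $l_j(\lambda y_4-\mu\beta)=0$ for $j=1,2$. Together they are equivalent to
$$\lambda y_4=\mu\beta.$$
There are three new variables $\mu,y_3,y_4$, against this equation and the two conditions on eigenvalues. Hence $W(T_1\Phi^2)$ is balanced, it has conifold singularities, and the locus $x_1\neq x_2$ is dense in it.

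On this locus $I_1'/I_0$ is the summand of $I_2/I_0$ supported at $x_2$, and the inclusion $JI_{k+1}\subset I_1'$ follows from the first equation of \eqref{eq:minors}. So the locus is the scheme of flags $I_0\subset\dots\subset I_{k+2}$ satisfying \eqref{eq:common} and $x_1\neq x_2$. These conditions are self-dual. By duality, $W(\Phi^2T_{k-1})$ is balanced, has conifold singularities, and contains the same dense open subscheme.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
The following statements hold for functors with source $\D(P_k)$.
\begin{enumerate}
\item Each $T_i$ is an autoequivalence. We have $T_iz_iT_i\cong q_{i,i+1}z_{i+1}$, and there is an exact triangle
$$q_{i,i+1}T_i^{-1}\to T_i\to\mathrm{Cone}(q_{i,i+1}\to\id).$$
\item The relations \eqref{r2} hold as isomorphisms, with $D_\pm$ in place of $d_\pm$. Also $\Phi z_i\cong z_{i+1}\Phi$ for $i<k$.
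\item We have $w\cong w'$ for every pair $(w,w')$ in Proposition \ref{prop:pairs}.
\item For $k\geq1$, there are exact triangles
$$D_-q_{1,k+1}D_+\to D_+D_-\to\Phi,\qquad t_1z_1^{-1}\Phi z_k\to D_+D_-\to D_-D_+.$$
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem \ref{thm:main}}
(1) Let $\overline P$ be the scheme of partial flags obtained by omitting $I_i$ from \eqref{eq:P}. Its model is a parabolic subalgebra modulo the parabolic subgroup, so $\overline P$ is smooth of dimension $2n-k$. Consider the rank zero sheaf $G=I_{i+1}/I_{i-1}$ on $M=\overline P\times C$. By Lemma \ref{lem:curve}, both $\mb{P}(G)$ and $\mb{P}(\sExt^1(G,\mc{O}))$ are $P_{n,k}$, mapping to $C$ by $x_{i+1}$ and $x_i$ respectively. Their fiber product is $Z_i$. All three schemes have dimension $\dim M-1$, so $T_i$ is an equivalence by Theorem \ref{thm:JL}.

Its inverse is its right adjoint. Since $\omega_\tau=\mc{O}(E)$ and $Z_i$ is symmetric, this adjoint has kernel $\mc{O}_{Z_i}(E)$. By \eqref{eq:N}, the kernel $\mc{O}_{Z_i}(-N)$ represents both $z_{i+1}^{-1}T_iz_i$ and $q_{i,i+1}T_i^{-1}$. This gives the isomorphism. The triangle comes from
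$$0\to\mc{O}_{Z_i}(-N)\to\mc{O}_{Z_i}\to\mc{O}_N\to0,$$
because $\mc{O}_N$ represents tensoring with the structure sheaf of the divisor $\{x_i=x_{i+1}\}$.

(2) In each case the two line bundles have the same pullback to the correspondence, so the projection formula applies.

(3) Combine Proposition \ref{prop:pairs} with Lemmas \ref{lem:word} and \ref{lem:birational}.

(4) By \eqref{eq:examples} and Lemma \ref{lem:word}, we have $D_+D_-\cong[B_k]$ and $D_-D_+\cong[P_{k+1}]$. On $B_k$ we have $\mc{L}_1=\tau^*\mc{L}_1$ and $\mc{L}_{k+1}=\sigma^*\mc{L}_k$. Now push \eqref{eq:ses1} and \eqref{eq:ses2} forward to $P_k\times P_k$.\qed

\subsection{The functors $Y_i$ and the proof of Theorem \ref{thm:B}}
For $k\geq1$, let $\widehat D_+=(f,x_1)^*:\D(P_{k-1}\times C)\to\D(P_k)$. We let functors on $\D(P_{k-1})$ act on $\D(P_{k-1}\times C)$ through the first factor.

\begin{proposition}\label{prop:sod}
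The functors $\widehat D_+$ and $\Phi$ are fully faithful, and
\begin{equation}\label{eq:sod}
\D(P_{n+1,k})=\langle\widehat D_+\D(P_{n,k-1}\times C),\ \Phi\D(P_{n,k})\rangle.
\end{equation}
\end{proposition}
\begin{proof}
On $M=P_{n,k-1}\times C$, consider $G=I_0/JI_{k-1}$. It has rank one. It is flat over $P_{n,k-1}$, being the cokernel of a fiberwise injective map of flat families. A length one quotient of $G$ extends the flag by a smaller ideal, so $\mb{P}(G)=P_{n+1,k}$, with projection $(f,x_1)$.

A length one subsheaf of $G$ has the form $JI_k/JI_{k-1}$, where $I_{k-1}\subset I_k\subset J^{-1}I_0$. The sheaf $I_k$ is an ideal, also in families: its image in $J^{-1}/\mc{O}_S$ is supported on the graph of a map to $C$, and $J^{-1}/\mc{O}_S$ is a line bundle on $C$, so this image is zero. By Lemma \ref{lem:curve}, $\mb{P}(\sExt^1(G,\mc{O}))=P_{n,k}$, with projection $(g,x_k)$.

The fiber product of these two schemes over $M$ is the part of $Q_k$ of type $(n+1,k+1)$. We have $\dim M=2n-k+2$, and the three schemes have dimensions $\dim M$, $\dim M-2$ and $\dim M-1$. So Theorem \ref{thm:JL} applies with $r=1$.
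\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Each $Y_i$ is fully faithful, because $\Phi$ is and the $T_j$ are equivalences.

\smallskip
\emph{Commutativity.} Put $\delta=T_{k-1}\cdots T_1$, so that $Y_1=\Phi\delta$ and $Y_{i+1}\cong T_i^{-1}Y_iT_i^{-1}$. The braid relations give $\delta T_{j+1}\cong T_j\delta$ for $j\leq k-2$. Together with $\Phi T_j\cong T_{j+1}\Phi$, this shows that $Y_1$ commutes with $T_j$ for $j\geq2$. Moving $T_l$ through \eqref{eq:Y} in the same way shows that $Y_j$ commutes with $T_l$ for $l\leq j-2$.

Let $u=(T_{k-2}\cdots T_1)(T_{k-1}\cdots T_2)$. Then
$$T_{k-1}u=\delta\,T_{k-1}\cdots T_2\cong T_{k-2}\cdots T_1\,\delta=uT_1,\qquad Y_1T_1^{-1}Y_1\cong\Phi^2uT_1.$$
Since $T_1\Phi^2\cong\Phi^2T_{k-1}$, the functor $Y_1T_1^{-1}Y_1$ commutes with $T_1$. This says that $Y_1Y_2\cong Y_2Y_1$. For $j\geq2$, the functor $Y_j$ is a word in $Y_2$ and the $T_l^{-1}$ with $l\geq2$, so it commutes with $Y_1$. For $i<j$, the functor $Y_i$ is a word in $Y_1$ and the $T_l^{-1}$ with $l\leq j-2$, so it commutes with $Y_j$.

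\smallskip
\emph{Compatibility with raising $k$.} We have
\begin{equation}\label{eq:hat}
\widehat D_+T_i\cong T_{i+1}\widehat D_+,\qquad\widehat D_+\Phi\cong T_1\Phi\widehat D_+.
\end{equation}
Indeed, consider the corresponding pairs of words in Proposition \ref{prop:pairs}. In all four words, the point of $C$ created by the letter $D_+$ is the point $x_1$ of the target flag. For $T_1\Phi D_+$ this is the equality $x_2'=x_1$. So the birational identifications respect the extra map to $C$, and Lemma \ref{lem:birational} gives \eqref{eq:hat}.

Put $R=T_{k-1}^{-1}\cdots T_1^{-1}$ and $A=R\widehat D_+$. Since $RT_{i+1}\cong T_iR$, we have $AT_i\cong T_iA$ for $i\leq k-2$. For $k\geq2$, \eqref{eq:hat} also gives
\begin{align*}
AY_1&=R\widehat D_+\Phi T_{k-2}\cdots T_1\cong T_{k-1}^{-1}\cdots T_2^{-1}\,\Phi\,T_{k-1}\cdots T_2\,\widehat D_+\\
&\cong\Phi\,T_{k-2}^{-1}\cdots T_1^{-1}\,\delta\,T_1^{-1}\widehat D_+\cong\Phi\delta R\widehat D_+=Y_1A.
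\end{align*}
It follows that $AY_i\cong Y_iA$ for all $i\leq k-1$.

\smallskip
\emph{The decomposition.} Apply the equivalence $R$ to \eqref{eq:sod}. As $R\Phi=Y_k$, we get
$$\D(P_{n,k})=\langle A\D(P_{n-1,k-1}\times C),\ Y_k\D(P_{n-1,k})\rangle.$$
The scheme $P_{n,k}$ is empty for $n<k$. Iterating therefore decomposes $\D(P_{n,k})$ into the fully faithful images
$$Y_k^{a_k}A\,\D(P_{n-1-a_k,k-1}\times C),\qquad a_k=0,\dots,n-k.$$
Everything above remains valid after multiplying all schemes by a power of $C$. We prove the theorem in this generality by induction on $k$, the case $k=0$ being trivial. The induction hypothesis refines the last decomposition into the images of the fully faithful functors
$$Y_k^{a_k}A\,Y_1^{a_1}\cdots Y_{k-1}^{a_{k-1}}(\rho\times\id_C)^*\cong Y_1^{a_1}\cdots Y_k^{a_k}\,R\widehat D_+(\rho\times\id_C)^*,$$
in the stated order. The functor $\widehat D_+(\rho\times\id_C)^*$ is $\rho^*$ up to a permutation of the factors of $C^k$. On $Z_i$, the maps $\rho\sigma$ and $\rho\tau$ differ by a transposition of these factors, and $\tau_*\mc{O}_{Z_i}=\mc{O}$. Hence $T_i\rho^*$, and so $R\rho^*$, is also $\rho^*$ up to such a permutation. A permutation affects neither full faithfulness nor the image.
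\end{proof}

\subsection{The action on $K$-theory}
Suppose that a torus acts on $S$ and preserves $C$. Then Theorems \ref{thm:main} and \ref{thm:B} hold for equivariant derived categories. All kernels and maps used above are equivariant, provided we take an equivariant resolution in Lemma \ref{lem:birational}. The functors in Theorem \ref{thm:JL} have equivariant adjoints, so its conclusions can be checked after forgetting the action.

Now let $S=\mb{A}^2$ and $C=\{y=0\}$, and let $q,t$ be the characters of $\mb{G}_m^2$ on the coordinate functions $x,y$. Then $q_{i,j}=q$ and $t_i=t$. Put $U_k=\bigoplus_nK_{\mb{G}_m^2}(P_{n,k})$. We use the same letters for functors and for the operators they induce. The following completes the proof of Theorem \ref{thm:A}.

\begin{corollary}
The operators $T_i$, $z_i$, $d_-=D_-$ and $d_+=q^k(q-1)D_+$ on $U_k$ satisfy the relations of $\mb{B}_{q,t}$, with $\varphi=q^{k-1}\Phi$. Moreover, the map
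$$U_0[y_1,\dots,y_k]\to U_k,\qquad y_1^{a_1}\cdots y_k^{a_k}v\mapsto Y_1^{a_1}\cdots Y_k^{a_k}D_+^kv$$
is an isomorphism over $\mb{Z}[q^{\pm1},t^{\pm1}]$, without localization.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main}(1) gives $T_i-qT_i^{-1}=1-q$ and hence \eqref{r1}. Parts (2) and (3) give \eqref{r2}--\eqref{r4}. The two triangles in part (4) give
$$d_+d_--d_-d_+=(q-1)q^{k-1}\Phi,\qquad qd_+d_--d_-d_+=(q-1)q^kt\,z_1^{-1}\Phi z_k.$$
These imply \eqref{r6} and the formula for $\varphi$. With that formula, \eqref{r5} follows from $T_1\Phi D_+=D_+\Phi$ and $D_-\Phi T_{k-1}=\Phi D_-$. The last assertion follows from Theorem \ref{thm:B}, because pullback along $S^{[n]}\times\mb{A}^k\to S^{[n]}$ is an isomorphism on equivariant $K$-theory.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} P. Belmans and A. Krug, \emph{Derived categories of (nested) Hilbert schemes}, Michigan Math. J. \textbf{74} (2024).
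\bibitem{BR} R. Bezrukavnikov and S. Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 535--599.
\bibitem{BE} M. Bulois and L. Evain, \emph{Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras}, J. Lie Theory \textbf{26} (2016).
\bibitem{CGM} E. Carlsson, E. Gorsky and A. Mellit, \emph{The $\mb{A}_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math. Ann. \textbf{376} (2020), 1303--1336.
\bibitem{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.
\bibitem{F} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.
\bibitem{GGS} N. Gonz\'alez, E. Gorsky and J. Simental, \emph{The elliptic Hall algebra and the double Dyck path algebra}, preprint (2025).
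\bibitem{GH} N. Gonz\'alez and M. Hogancamp, \emph{A skein theoretic Carlsson--Mellit algebra}, preprint.
\bibitem{J} Q. Jiang,  \emph{Derived projectivizations of complexes}, preprint (2022).
\bibitem{JL} Q. Jiang and N. C. Leung, \emph{Derived category of projectivizations and flops}, Adv. Math. \textbf{396} (2022), 108169.
\bibitem{KT} M. Khovanov and R. Thomas, \emph{Braid cobordisms, triangulated categories, and flag varieties}, Homology Homotopy Appl. \textbf{9} (2007), 19--94.
\bibitem{M} A. Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. \textbf{170} (2021), 4123--4169.
\bibitem{N} A. Negu\c{t}, \emph{Hecke correspondences for smooth moduli spaces of sheaves}, Publ. Math. IH\'ES \textbf{135} (2022), 337--418.
\bibitem{Z1} Y. Zhao, \emph{A categorical quantum toroidal action on the Hilbert schemes}, J. Inst. Math. Jussieu \textbf{23} (2024).
\bibitem{Z2} Y. Zhao, \emph{Moduli space of sheaves and categorified commutator of functors}, preprint (2021).
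\end{thebibliography}

\end{document}
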